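\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\font\Russ=wncyr10
\newcommand{\Sha}{\mbox{\Russ\char88}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\Reg}{\mathrm{Reg}}
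\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Congruences over arbitrary Galois extensions]{Congruences for derivatives of twisted Hasse-Weil $L$-functions over arbitrary Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an abelian variety $A$ over a number field $k$, a finite Galois extension $F/k$ and a prime $p$. Assuming only that the Tate-Shafarevich group of $A$ over $F$ is finite, we reconstruct the $p$-adic Selmer complex of $A$ for $F/k$ from the height pairing of Mazur and Tate, extended to torsors and taken with values in an id\`ele class group of $F$. This turns the $p$-component of the equivariant Tamagawa number conjecture into congruences between leading terms and an explicit regulator. Bley and Macias Castillo had obtained such a result for cyclic extensions of odd $p$-power degree, under local hypotheses and with trivial $p$-primary Tate-Shafarevich groups.
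\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Birch and Swinnerton-Dyer describes the leading term at $z=1$ of the Hasse-Weil $L$-function of an abelian variety $A$ over a number field $k$. Given a finite Galois extension $F/k$ with group $G$, one also expects congruences that tie together the leading terms $L^*(A,\psi,1)$ of the twists by the irreducible characters $\psi$ of $G$. Predictions of this kind go back to Mazur and Tate \cite{mt}. A substantial part of their conjectures has recently been proved by Bullach and Honnor \cite{bh}.

The general prediction is the equivariant Tamagawa number conjecture of Burns and Flach \cite{bf} for the pair $(h^1(A_F)(1),\ZZ[G])$. Burns and Macias Castillo \cite{rbsd} have recast it as a `refined BSD conjecture'. It has one component for each prime $p$, which compares the leading terms with the Euler characteristic of a Selmer complex in a relative $K$-group. To obtain congruences one must compute this Euler characteristic. The difficulty is that it depends on the extension classes of the complex, and not only on its cohomology.

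When the cohomology is projective the difficulty does not arise, and explicit regulators were given by Burns, Macias Castillo and Wuthrich \cite{bmw}. For cyclic $p$-extensions, Bley and Macias Castillo \cite{bm1} found a formula that still contained an unknown matrix. In \cite{bm3}, extending \cite[Thm. 9.11]{rbsd}, they determined that matrix from the $\Gal(F/L)$-valued height pairings of Mazur and Tate over the intermediate fields $L$. Their main theorem requires that
\begin{itemize}
\item $p$ is odd and $G$ is a cyclic $p$-group;
\item $\Sha_p(A_L)=0$ for every field $L$ with $k\subseteq L\subseteq F$;
\item $A(k)$ and $A^t(k)$ have no point of order $p$;
\item $H^1(\Gal(k(A[n])/k),A[n])=0$ for $n=|G|$;
\item the local conditions recalled in case (II) of \S\ref{statement} hold.
\end{itemize}
Its proof rests on the identification of the Mazur-Tate pairing with a Bockstein pairing in \cite[Thm. 10.3]{rbsd}. Macias Castillo and Sano \cite{ms} have since extended this identification to derived heights, and a Bockstein description is also used by Castella and Sano \cite{cs}. As far as we know, however, the regulator formula of \cite{bm3} has not been extended.

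In this article we remove all five restrictions. Our main result, Theorem \ref{main}, applies to every $A$, every Galois extension $F/k$ and every prime $p$, provided that $\Sha(A_F)$ is finite. This finiteness is itself part of the refined BSD conjecture. The theorem gives an explicit representative of the Selmer complex, and hence a regulator $\Reg$ such that the $p$-component of the conjecture holds if and only if the normalised leading term, divided by $\Reg$, is the reduced norm of a unit of $\Zp[G]$. Like the theorem of \cite{bm3}, it is an equivalence and not a proof of the conjecture.

Two changes to the height pairing make this possible. Firstly, we work over $F$ itself and keep the values in an id\`ele class group. Composing with the invariant map of class field theory gives a linear form on $H^2(G,A^t(F)\otimes A(F))$, which sees points that are not defined over any smaller field. Secondly, we enlarge $A^t(F)$ by the rational points on trivial combinations of torsors. This accounts both for the Tate-Shafarevich group and for the failure of the local hypotheses. We then show that the pairing carries the extension class of the Selmer complex to minus the global fundamental class.

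The ingredients of the construction are classical. We use the semi-abelian variety of Bloch \cite{bloch}, and we adapt the splittings by local norms of Schneider \cite{schneider} and of Mazur and Tate \cite{mtbi}. Pairings with values in quotients of the id\`ele class group already occur in \cite{mt}. The link between compactly supported cohomology of $\Gm$ and the fundamental class was exploited by Burns and Flach \cite{bf98} and by Breuning and Burns \cite{bb}.

In \S\ref{computation} we evaluate the regulator in two cases. For permutation modules over any $p$-group it is the reduced norm of the sum of a N\'eron-Tate matrix and a Mazur-Tate matrix (Corollary \ref{permutation}). This covers the setting of \cite{bm3}. For extensions of degree $p$ in which $\Sha_p(A_k)$ capitulates we find a congruence of a different type, involving the determinant of the Cassels-Tate pairing (Corollary \ref{cassels}).

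\subsection{General notation}

We write $A^t$ for the dual of $A$ and $\Sha_p$ for the $p$-primary part of a Tate-Shafarevich group. For any abelian group or complex $V$ we put $V_p:=\Zp\otimes_\ZZ V$. We write $\Cp\cdot V$ for extension of scalars to $\Cp$.

We set $R:=\Zp[G]$ and $\Tr_H:=\sum_{h\in H}h$ for $H\le G$. Elements in the image of $\Tr_G$ are called \emph{norms}. Tensor products of $R$-modules are taken over $\Zp$, with the diagonal action, and $V^*:=\Hom_{\Zp}(V,\Zp)$. A \emph{lattice} is a finitely generated $R$-module $L$ that is free over $\Zp$. We identify $L^*\otimes L$ with $\End_{\Zp}(L)$ and write $\tr$ for the trace on it.

We use the following standard facts (see \cite[Ch. VI]{brown} and \cite[\S32]{cr}).
\begin{itemize}
\item[(F1)] If $L$ is a lattice and $V$ is cohomologically trivial, then $L\otimes V$ is cohomologically trivial and $\Ext^i_R(L,V)=0$ for $i>0$. A cohomologically trivial lattice is projective.
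\item[(F2)] For a lattice $L$ the pairing $\hat H^0(G,L^*)\times\hat H^0(G,L)\to\Zp/|G|$ is perfect. An $R$-homomorphism with source $L$ is a norm if and only if it factors through a projective module.
\item[(F3)] Projective lattices that become isomorphic over $\Cp$ are isomorphic.
\end{itemize}

We write $\zeta(\Cp[G])$ for the centre of $\Cp[G]$, $e_\psi$ for the central idempotent of an irreducible character $\psi$, and $\Nrd$ for the reduced norm. The boundary map
\[ \delta_{G,p}:\zeta(\Cp[G])^\times\to K_0(R,\Cp[G]) \]
has kernel $\Nrd(R^\times)$.

\section{Statement of the main result}

\subsection{The hypothesis and the Selmer complex}\label{setting}

Throughout, $F/k$ is a finite Galois extension with group $G$, the prime $p$ is arbitrary, and \emph{$\Sha(A_F)$ is assumed to be finite}.

Fix a finite set $S$ of places of $k$ that contains the archimedean and $p$-adic places, those that ramify in $F$ and those of bad reduction for $A$. Let $k^S$ be the maximal extension of $k$ unramified outside $S$, and $\cO^S$ its ring of $S$-integers. For a finite extension $L$ of $k$ in $k^S$ put $\cG_L:=\Gal(k^S/L)$, $L_v:=L\otimes_kk_v$ and $L_S:=\prod_{v\in S}L_v$. The letter $w$ denotes a place of $F$ above $S$. We regard $A$ and $A^t$ as abelian schemes over $\cO_{k,S}$ and write $T$ for the $p$-adic Tate module of $A^t$.

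Let $\Lambda_0$ be the kernel of the exponential map on $\Lie(A^t)(F\otimes_\QQ\RR)$. The next definition is a $p$-primary version of the perfect Selmer structures of \cite[\S2]{rbsd}.

\begin{definition}
A \emph{perfect local condition} is a $G$-module $X=X_f\times X_\infty$ of the following kind. The factor $X_f$ is an open $G$-stable subgroup of $\prod_{v\in S,\,v\nmid\infty}A^t(F_v)$ whose pro-$p$ completion $X_f^\wedge$ is cohomologically trivial. The factor $X_\infty$ is $\Lie(A^t)(F\otimes_\QQ\RR)/\Lambda$, for a $G$-submodule $\Lambda$ of finite index in $\Lambda_0$ with $\Lambda_p$ projective.
\end{definition}

Such conditions always exist (see \S\ref{statement}), and we fix one. The module $X_p$ is cohomologically trivial, and the natural map $X\to A^t(F_S)$ has finite kernel and cokernel. The associated Selmer complex is
\[
\SC_X:=\Cone\Bigl(R\Gamma(\cG_F,T)\oplus X_f^\wedge[-1]\oplus\Lambda_p[0]\xrightarrow{\ \loc-\kappa\ }\bigoplus_wR\Gamma(F_w,T)\Bigr)[-1],
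\]
where $\kappa$ is the Kummer map on $X_f^\wedge$ and the natural inclusion on $\Lambda_p$. It is a perfect complex of $R$-modules, because compactly supported cohomology of $T$ is perfect \cite{flach}.

Kummer theory and global duality give maps
\[ r_1:H^1(\SC_X)\to A^t(F)_p,\qquad r_2:H^2(\SC_X)\to A(F)_p^* \]
with finite kernels and cokernels, and the other cohomology groups are finite. Here $H^2(\SC_X)$ is a quotient of the compactly supported group $H^2_c(\cO_{F,S},T)$, and $r_2$ is induced by cup product with Kummer classes of points.

For each isomorphism $j:\CC\cong\Cp$, the N\'eron-Tate pairing $\langle\,,\rangle^{\NT}$ over $F$ gives an isomorphism $h^j:\Cp\cdot A^t(F)_p\to\Cp\cdot A(F)_p^*$. Represent $\SC_X$ by a bounded complex $\mathcal P$ of projective lattices. After a choice of splittings, $h^j$ and the differentials give an isomorphism $\Cp\cdot\mathcal P^{\rm odd}\to\Cp\cdot\mathcal P^{\rm even}$. Its class in $K_0(R,\Cp[G])$ is the Euler characteristic $\chi_{G,p}(\SC_X,h^j)$, normalised as in \cite[\S3]{bm3}.

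Signs matter for the congruences, so we fix one convention. The Barsotti-Weil isomorphism attaches to $P\in A(F)$ an extension $J_P$ of $A^t$ by $\Gm$, and the extension $T_p(J_P)$ of $T$ by $\Zp(1)$ is given, up to a universal sign, by the Kummer class of $P$. Let $\partial_P$ be its connecting homomorphism. Every $b\in H^1(F_w,T)$ defines a class $(0,b)$ in $H^2(\SC_X)$. We choose the sign of the Barsotti-Weil isomorphism to match that of $r_2$, in the sense that
\begin{equation}\label{sign}
r_2(0,b)(P)=\inv_w(\partial_Pb)
\end{equation}
for all non-archimedean $w$.

\subsection{Extended Mordell-Weil groups}

For a smooth separated commutative group scheme $\cH$ over $\cO_{k,S}$ we put
\[
\overline\cC(\cH):=\varinjlim_{L\subset k^S}\cH(L_S)/\cH(\cO_{L,S}),\qquad\cC(\cH):=\overline\cC(\cH)^{\cG_F}.
\]
An element of the $G$-module $\cC(\cH)$ may be viewed as an $\cH$-torsor over $\cO_{F,S}$ together with a point over $F_S$.

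The group $C_{F,S}:=\cC(\Gm)$ is the id\`ele class group of $F$ modulo the local units outside $S$. By \cite[Ch. I, \S4]{milne}, one has $H^1(\cG_L,\overline\cC(\Gm))=0$, and the invariant map identifies $H^2(\cG_L,\overline\cC(\Gm))_p$ with $\Qp/\Zp$. We write
\[ \inv:H^2(G,C_{F,S})_p\to\Qp/\Zp \]
for the invariant map of $F/k$, and $u_{F/k}$ for the fundamental class.

For $A^t$, the long exact sequence and \cite[Ch. I, \S6]{milne} give an exact sequence
\[ 0\to A^t(F)\to A^t(F_S)\to\cC(A^t)\to\Sha(A^t_F) \]
in which the image of the last map contains $\Sha_p(A_F^t)$. So $X\to\cC(A^t)$ has finite cokernel. Choose a finitely generated free $\ZZ[G]$-module $D$ and a $G$-homomorphism $D\to\cC(A^t)$ whose image generates the $p$-part of this cokernel. We define the \emph{extended Mordell-Weil group} by
\[ B:=\ker\bigl(X\oplus D\to\cC(A^t)\bigr). \]
Thus there is an exact sequence
\begin{equation}\label{Bseq}
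0\to B_p\to X_p\oplus D_p\to\cC(A^t)_p\to0.
\end{equation}
We write $\deg$ for the projection to $D$. The map $\deg:B\to D$ has finite cokernel, and its kernel maps to $A^t(F)$ with finite kernel and cokernel. In particular $B$ is finitely generated.

Next we remove torsion. Choose a $\ZZ$-free finitely generated $G$-module $N$ and a $G$-homomorphism $N\to A(F)$ such that $M:=N_p$ maps onto $A(F)_p$ with projective kernel $Q$. Do the same for $B$. We obtain exact sequences
\[ 0\to Q\to M\to A(F)_p\to0,\qquad0\to Q^t\to M^t\to B_p\to0 \]
with $M$ and $M^t$ lattices and $Q$ and $Q^t$ projective.

These choices are always possible. Indeed, a finitely generated $G$-module $V$ embeds in the module induced from its underlying group, and a surjection $\ZZ^a\to V$ presents that induced module as a quotient of $\ZZ[G]^a$ with free kernel. One takes the preimage of $V$ in $\ZZ[G]^a$. If $V$ has no $p$-torsion, one can instead take $|V_{\rm tor}|\cdot V$, and the kernel is then zero.

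Finally, dualising projective covers of $M^*$ and $(M^t)^*$ gives exact sequences of lattices
\begin{equation}\label{hulls}
0\to M\to Z\to Y\to0,\qquad0\to M^t\to Z^t\to Y^t\to0
\end{equation}
with $Z$ and $Z^t$ projective. We write $\partial$ and $\partial^t$ for their connecting homomorphisms, also after tensoring with a lattice. The lattice $Y$ has no non-zero projective summand: by (F1), such a summand of $Y^*$ would be a summand of $Z^*$ contained in its radical. The same holds for $Y^t$.

\subsection{The Mazur-Tate pairing}\label{pairing}

By the Barsotti-Weil isomorphism, the map $N\to A(F)$ defines a semi-abelian scheme
\begin{equation}\label{Jseq}
0\to\Hom(N,\Gm)\to J\to A^t\to0
\end{equation}
over $\cO_{k,S}$, whose push-out along $P\in N$ is $J_P$. This sequence is exact on $\cO^S$-points by the principal ideal theorem, and on $L_S$-points for $L\supseteq F$ by Hilbert's Theorem 90. It therefore stays exact under $\overline\cC$. Since $H^1(\cG_F,\overline\cC(\Gm))$ vanishes, we obtain an exact sequence
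\begin{equation}\label{CJ}
0\to M^*\otimes(C_{F,S})_p\to\cC(J)_p\to\cC(A^t)_p\to0.
\end{equation}

By (F1), the composite $M^t\to B_p\to X_p\oplus D_p$ extends to an $R$-homomorphism
\[ \alpha:Z^t\to X_p\oplus D_p. \]
This induces a map $\bar\alpha:Y^t\to\cC(A^t)_p$. As $Z^t$ is projective, the composite $Z^t\to Y^t\to\cC(A^t)_p$ lifts to $\tilde\alpha:Z^t\to\cC(J)_p$. The lift sends $M^t$ into $M^*\otimes(C_{F,S})_p$. We define a $G$-equivariant pairing
\[
\langle\,,\rangle^{\MT}:M^t\otimes M\to(C_{F,S})_p,\qquad\langle x,P\rangle^{\MT}:=-\tilde\alpha(x)(P).
\]

Up to norms, this pairing does not depend on $\alpha$ or $\tilde\alpha$. Two lifts $\tilde\alpha$ differ by a map $Z^t\to M^*\otimes(C_{F,S})_p$, which is a norm. Two choices of $\alpha$ differ by a map $Y^t\to X_p\oplus D_p$, which factors through a projective module by (F1) and (F2). The change in $\bar\alpha$ therefore lifts to a map $Y^t\to\cC(J)_p$, and adding this to $\tilde\alpha$ does not alter the pairing. Hence the homomorphism
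\[
\inv^{\MT}:H^2(G,M^t\otimes M)\xrightarrow{\ \langle\,,\rangle^{\MT}\ }H^2(G,C_{F,S})_p\xrightarrow{\ \inv\ }\Qp/\Zp
\]
is independent of these choices.

\begin{remark}\label{classical}
Let $H\le G$, and let $x\in M^t$ and $P\in M$ be fixed by $H$. The reciprocity map of $F/F^H$ sends $\langle x,P\rangle^{\MT}$ to an element
\[ \langle x,P\rangle^{\MT}_{F/F^H}\in(H^{\rm ab})_p. \]
Suppose that $D=0$ and write $x=\Tr_Hz^t$ with $z^t\in Z^t$. Then $\alpha(z^t)$ exhibits $x$ as a local norm from $F$, and $\langle x,P\rangle^{\MT}$ compares a global lift of $x$ to $J_P$ with local lifts that are norms from $F$. So $\langle\,,\rangle^{\MT}_{F/F^H}$ is the usual pairing of Mazur and Tate on locally normed points, with its sign fixed by (\ref{sign}).
\end{remark}

\subsection{The equivariant regulator}

\begin{definition}
A \emph{Mazur-Tate form} is a $G$-invariant linear map $\theta:Y^t\otimes Y\to\Zp$ such that
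\begin{equation}\label{MTform}
\frac{\theta(y)}{|G|}\equiv-\inv^{\MT}(\partial^t\partial y)\pmod{\Zp}\qquad\text{for all }y\in(Y^t\otimes Y)^G.
\end{equation}
We also regard $\theta$ as a bilinear form on $Z^t\times Z$, and write $\Theta$ for the induced maps $Y^t\to Y^*$ and $Z^t\to Z^*$.
\end{definition}

Condition (\ref{MTform}) is a finite system of linear congruences for the entries of $\Theta$. Theorem \ref{main}(i) will show that it has solutions, and that $\Theta:Y^t\to Y^*$ is bijective for each of them. Fix one.

After extending scalars to $\Cp$, the module $Z^t$ has a filtration with successive quotients $Q^t$, $A^t(F)_p$, $D_p$ and $Y^t$. Likewise $Z^*$ has a filtration with successive quotients $Y^*$, $A(F)_p^*$ and $Q^*$. Split both filtrations over $\Cp[G]$. The direct sum of $\Theta$, of $h^j$ and of the identity maps of $Q^t$, $D_p$ and $Q^*$ is then an isomorphism
\[ \Phi^j:\Cp\cdot(Z^t\oplus Q^*)\to\Cp\cdot(Q^t\oplus Z^*\oplus D_p). \]
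By (F3) there is also an $R$-isomorphism $\phi:Z^t\oplus Q^*\to Q^t\oplus Z^*\oplus D_p$.

\begin{definition}
The \emph{equivariant regulator} is
\[ \Reg_{X,j}:=\Nrd(\phi^{-1}\circ\Phi^j)\in\zeta(\Cp[G])^\times/\Nrd(R^\times). \]
\end{definition}

If all the projective modules are free, as happens when $G$ is a $p$-group, this is just the reduced norm of the matrix of $\Phi^j$ in any $R$-bases.

\subsection{Statement of the result}\label{statement}

Whenever leading terms occur, the relevant $L$-functions are assumed to continue to $z=1$. The $p$-component of the leading term formula in the refined BSD conjecture is the assertion that
\begin{equation}\label{bsd}
\delta_{G,p}\bigl(j(\cL_X^*)\bigr)=\chi_{G,p}(\SC_X,h^j)\qquad\text{for all }j:\CC\cong\Cp,
\end{equation}
where $X$ and $\cL^*_X\in\zeta(\CC[G])^\times$ are given by either of the following recipes.

\medskip\noindent
(I) \emph{The general case.} Choose a $\QQ[G]$-basis $\gamma_\bullet$ of $\QQ\otimes\Lambda_0$ inside $\Lambda_0$. Choose a $\QQ[G]$-basis $\omega_\bullet$ of $\Lie(A^t)(F)$ such that the $p$-adic exponential is defined and injective on $R\,\omega_\bullet$. Put $\Lambda:=\ZZ[G]\gamma_\bullet$. Let $X_f$ be the product of $\exp(R\,\omega_\bullet)$ with open $G$-stable subgroups, of pro-order prime to $p$, at the remaining finite places of $S$. Let $\Omega$ be the reduced norm of the matrix over $\RR[G]$ that expresses $\gamma_\bullet$ in terms of $\omega_\bullet$, and put
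\[ \cL^*_X:=\Omega^{-1}\sum_\psi L_S^*(A,\check\psi,1)\,e_\psi. \]
Here $\check\psi$ is the contragredient of $\psi$, and the Euler factors at $S$ are omitted. Then (\ref{bsd}) is the $p$-component of the conjecture of \cite[\S3]{rbsd}, for the differentials dual to $\omega_\bullet$. The Fontaine-Messing terms there do not contribute, since $S$ contains the $p$-adic places.

\medskip\noindent
(II) \emph{The classical case.} Suppose that $p$ is odd and unramified in $F/\QQ$, and that $G$ is a $p$-group. Suppose that $A$ has good reduction above $p$ and at the places that ramify in $F/k$, that at the latter places the reduction has no rational point of order $p$, and that the Tamagawa numbers of $A$ are prime to $p$. These conditions on reduction and ramification are hypotheses (b)--(f) of \cite{bm3}. One may then take $X_f=\prod_vA^t(F_v)$ and $\Lambda=\Lambda_0$, and $\SC_X$ is the classical Selmer complex \cite[Prop. 6.3]{rbsd}. By \cite[Thm. 6.5, Rem. 6.6]{rbsd}, the $p$-component of the conjecture is (\ref{bsd}) with
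\[
\cL^*_X:=\sum_\psi\cL^*_\psi e_\psi,\qquad
\cL^*_\psi:=\frac{L^*_{S_{\rm r}}(A,\check\psi,1)\,\tau^*(\QQ,{\rm ind}_k^\QQ\psi)^{\dim A}}{\Omega_A^\psi\,w_\psi^{\dim A}}.
\]
Here $S_{\rm r}$ is the set of places that ramify in $F/k$, and the modified Gauss sums $\tau^*$, the periods $\Omega_A^\psi$ and the factors $w_\psi$ are those of \cite{rbsd}. In this case $D$ only has to generate $\Sha_p(A^t_F)$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety over a number field $k$, let $F/k$ be any finite Galois extension such that $\Sha(A_F)$ is finite, and let $p$ be any prime. Let $X$ be a perfect local condition.
\begin{itemize}
\item[(i)] Mazur-Tate forms exist, and each is a perfect pairing of $Y^t$ with $Y$.
\item[(ii)] For every Mazur-Tate form, $\SC_X$ is isomorphic in the derived category of $R$-modules to the complex
\begin{equation}\label{model}
Q^t\longrightarrow Z^t\xrightarrow{\ (\Theta,\,\deg\circ\alpha)\ }Z^*\oplus D_p\longrightarrow Q^*
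\end{equation}
in degrees $0$ to $3$. The first map is the inclusion, and the last is restriction on $Z^*$ and zero on $D_p$. The isomorphism carries $r_1$ and $r_2$ to the natural maps. Moreover
\[ \chi_{G,p}(\SC_X,h^j)=\delta_{G,p}(\Reg_{X,j}), \]
so that $\Reg_{X,j}$ is independent of all auxiliary choices.
\item[(iii)] Let $X$ and $\cL_X^*$ be as in {\rm(I)}, or as in {\rm(II)} when that case applies. Then the $p$-component of the refined BSD conjecture holds if and only if
\[ j(\cL_X^*)/\Reg_{X,j}\in\Nrd(\Zp[G]^\times)\qquad\text{for every }j:\CC\cong\Cp. \]
\end{itemize}
\end{theorem}

\begin{remark}
If $G$ is abelian, an element $\sum_\psi x_\psi e_\psi$ lies in $\Nrd(R^\times)=R^\times$ precisely when every $x_\psi$ is a $p$-adic unit and $\sum_\psi\psi(g)x_\psi\in|G|\Zp$ for all $g\in G$. For general $G$, the group $\Nrd(R^\times)$ is described by the congruences of Kakde \cite{kakde}.
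\end{remark}

\section{The proof of Theorem \ref{main}}

We first work with the cohomology of $A^t$ itself, which the sequence (\ref{Jseq}) relates directly to class field theory. The Selmer complex is recovered at the end by taking Tate modules.

\subsection{Compactly supported cohomology}

We compute $R\Gamma(\cG_F,-)$ by the $\cG_F$-invariants of the standard resolution for $\cG_k$. We compute $\bigoplus_{w\mid v}R\Gamma(F_w,-)$ by inducing the analogous local complex to $G$. These are complexes of $G$-modules, and they are exact functors of the coefficients. Put
\[
E(\cH):=\Cone\Bigl(R\Gamma(\cG_F,\cH(\cO^S))\xrightarrow{\ \loc\ }\bigoplus_wR\Gamma(F_w,\cH)\Bigr),
\]
with differential $d(a,b)=(-da,\loc(a)+db)$. Thus $H^i(E(\cH))$ is compactly supported cohomology in degree $i+1$. For $i\ge1$ it is unchanged if one uses Tate cohomology at the archimedean places.

\begin{lemma}\label{H0}
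One has $H^i(E(\cH))=0$ for $i<0$ and $H^0(E(\cH))=\cC(\cH)$. There is also a natural isomorphism $E(\Gm)_p\cong R\Gamma(\cG_F,\overline\cC(\Gm))_p$ in the derived category of $R$-modules.
\end{lemma}

\begin{proof}
Let $E'$ be the cone of $R\Gamma(\cG_F,\cH(\cO^S))\to R\Gamma(\cG_F,\varinjlim_L\cH(L_S))$. It is quasi-isomorphic to $R\Gamma(\cG_F,\overline\cC(\cH))$. Restricting to decomposition groups and projecting to the chosen places defines a map $E'\to E(\cH)$. By Shapiro's lemma, on the local terms this induces the inflation maps
\[ H^i(k^SF_w/F_w,\cH(k^SF_w))\to H^i(F_w,\cH). \]
These are bijective for $i=0$ and injective for $i=1$. The first claim follows by the five lemma.

The field $k^SF_w$ contains $\mu_{p^\infty}$, so it has $p$-cohomological dimension at most one. Together with Hilbert's Theorem 90, this gives $H^q(k^SF_w,\Gm)_p=0$ for $q\geq1$. Hence for $\cH=\Gm$ all the inflation maps become bijective after tensoring with $\Zp$.
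\end{proof}

Write $\HH^i(G,-)$ for hypercohomology and $\cores:H^i(-)\to\HH^i(G,-)$ for corestriction from the trivial subgroup. The lemma provides invariant maps
\[ \inv_F:H^2(E(\Gm)_p)\cong\Qp/\Zp,\qquad\inv_k:\HH^2(G,E(\Gm)_p)\cong\Qp/\Zp. \]
By class field theory, $\inv_F$ is the sum of the local invariants on local classes, $\inv_k$ extends the map $\inv$ on $H^2(G,C_{F,S})_p$, and $\inv_k\circ\cores=\inv_F$.

The sequence (\ref{Jseq}) gives a short exact sequence of complexes
\begin{equation}\label{EJ}
0\to M^*\otimes E(\Gm)_p\to E(J)_p\to E(A^t)_p\to0.
\end{equation}
Its connecting homomorphism, followed by $\inv_F$, is an $R$-homomorphism
\[ \lambda:H^1(E(A^t)_p)\to\Hom(M,\Qp/\Zp). \]

\begin{lemma}\label{duality}
The map $\lambda$ is injective with image $\Hom(A(F)_p,\Qp/\Zp)$, and $H^i(E(A^t)_p)=0$ for $i\ge2$.
\end{lemma}

\begin{proof}
The group $A^t(k^S)$ is $p$-divisible, and $H^i(E(A^t))$ is torsion for $i\ge1$. For such $i$, Kummer theory therefore gives an exact sequence
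\[ 0\to H^{i-1}(E(A^t))\otimes_\ZZ\Qp/\Zp\to\varinjlim_nH^i(E(A^t[p^n]))\to H^i(E(A^t)_p)\to0. \]
By global duality \cite[Ch. I, \S4 and Ch. II, \S3]{milne}, cup product identifies the middle term with the Pontryagin dual of $H^{2-i}(\cG_F,T_p(A))$. This vanishes for $i\ge2$.

Let $i=1$. The first term is then a quotient of $A^t(F_S)\otimes_\ZZ\Qp/\Zp$. By local Tate duality, its annihilator in $H^1(\cG_F,T_p(A))$ is the inverse limit of the $p^n$-Selmer groups of $A$ over $F$. This limit is $A(F)_p$, as $\Sha(A_F)$ is finite. Hence cup product with Kummer classes identifies $H^1(E(A^t)_p)$ with $\Hom(A(F)_p,\Qp/\Zp)$.

Up to a universal sign, cup product with the Kummer class of $P$ is the connecting homomorphism of $0\to\mu_{p^n}\to J_P[p^n]\to A^t[p^n]\to0$. This sequence maps to the push-out of (\ref{Jseq}) along $P$. So the identification just obtained is $\pm\lambda$.
\end{proof}

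\subsection{A trace formula}

Tensor (\ref{EJ}) with $M$. The connecting homomorphism in hypercohomology, followed by the evaluation map $M^*\otimes M\to\Zp$ and by $\inv_k$, is a homomorphism
\[ \mu:\HH^1(G,E(A^t)_p\otimes M)\to\Qp/\Zp. \]
Corestriction commutes with connecting homomorphisms, so
\begin{equation}\label{mucor}
\mu(\cores(c\otimes P))=\lambda(c)(P)\qquad\text{for }c\in H^1(E(A^t)_p),\ P\in M.
\end{equation}

We also evaluate $\mu$ on $H^1(G,\cC(A^t)_p\otimes M)$, through the edge map. Because (\ref{CJ}) is exact, the sequence (\ref{EJ}) stays exact under the truncation $\tau_{\le0}$, and the result is quasi-isomorphic to (\ref{CJ}). On this group $\mu$ is therefore computed by the connecting homomorphism of (\ref{CJ}) and by $\inv$. Now $\tilde\alpha$ is a morphism from the second sequence in (\ref{hulls}) to (\ref{CJ}). It follows that
\[ \inv^{\MT}(\partial^t\eta)=-\mu(\bar\alpha_*\eta)\qquad\text{for }\eta\in H^1(G,Y^t\otimes M). \]
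Thus (\ref{MTform}) is equivalent to
\begin{equation}\label{MTform2}
\theta(y)/|G|\equiv\mu(\bar\alpha_*\partial y)\pmod{\Zp}\qquad\text{for all }y\in(Y^t\otimes Y)^G.
\end{equation}

We next build a small representative of $E(A^t)_p$. Put
\[ U:=\{f\in\Hom_{\Zp}(M,\Qp):f(Q)\subseteq\Zp\},\qquad U_0:=\Hom_{\Zp}(A(F)_p,\Qp). \]
Then $U/M^*=\Hom(A(F)_p,\Qp/\Zp)$ and $U/U_0=Q^*$. The second equality shows that $U$ is cohomologically trivial and has projective dimension at most one over $R$. Hence splicing with $0\to M^*\to U\to U/M^*\to0$ gives a surjection
\[ \Ext^1_R(M^*,\cC(A^t)_p)\to\Ext^2_R(U/M^*,\cC(A^t)_p). \]
By Lemmas \ref{H0} and \ref{duality}, the complex $E(A^t)_p$ is classified by an element of the target. We can therefore find an exact sequence
\[ 0\to\cC(A^t)_p\to V\xrightarrow{\ \pi\ }M^*\to0 \]
and an isomorphism in the derived category
\begin{equation}\label{small}
E(A^t)_p\cong[\,V\xrightarrow{\ \pi\ }U\,]\qquad\text{(degrees $0$ and $1$)}
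\end{equation}
that induces the identity on $H^0$ and the map $-\lambda$ on $H^1$. Lift the surjection $Z^*\to M^*$ to an $R$-homomorphism $\beta:Z^*\to V$. It restricts to a map $\bar\beta:Y^*\to\cC(A^t)_p$.

\begin{prop}\label{trace}
For every $y\in(Y^*\otimes Y)^G$ one has
\[ \mu(\bar\beta_*\partial y)\equiv\tr(y)/|G|\pmod{\Zp}. \]
\end{prop}

\begin{proof}
View $y$ as an $R$-endomorphism of $Y$. Lift it to an $R$-endomorphism $\tilde y$ of $Z$, and let $t\in(M^*\otimes M)^G$ be the restriction of $\tilde y$ to $M$. As $Z$ is projective, $\tilde y$ is a norm. Hence
\begin{equation}\label{traces}
\tr(t)+\tr(y)=\tr(\tilde y)\equiv0\pmod{|G|}.
\end{equation}

Choose a preimage $y_1\in Y^*\otimes Z$ of $y$, so that $\partial y$ is the class of the cocycle $g\mapsto(g-1)y_1$. The element $x:=\tilde y-y_1$ lies in $Z^*\otimes M$ and maps to $t$. Since $\tilde y$ is fixed by $G$,
\begin{equation}\label{cocycle}
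(g-1)y_1=-(g-1)x\qquad\text{for all }g\in G.
\end{equation}

Consider the total complex of $G$-cochains of $[V\to U]\otimes M$. The coboundary of $(\beta\otimes1)x$ is the sum of the cochain $g\mapsto(g-1)(\beta\otimes1)x$ and of $t\in(U\otimes M)^G$. By (\ref{cocycle}), the image of $\bar\beta_*\partial y$ in hypercohomology is therefore the class of $t$.

As $U\otimes M$ is cohomologically trivial, we can write $t=\Tr_Gz$ with $z\in U\otimes M$. The class of $t$ is then the corestriction of the class of $z$ in $(U/M^*)\otimes M$. The evaluation map $U\otimes M\to\Qp$ is $G$-invariant, so it sends $z$ to $\tr(t)/|G|$. By (\ref{mucor}) and the sign chosen in (\ref{small}), we obtain $\mu(\bar\beta_*\partial y)\equiv-\tr(t)/|G|$. Now apply (\ref{traces}).
\end{proof}

\subsection{A representative of the Selmer complex}

Pull back (\ref{Bseq}) along $\bar\beta$. This gives a class in $\Ext^1_R(Y^*,B_p)$. The class lifts to $\Ext^1_R(Y^*,M^t)$, because $\Ext^2_R(Y^*,Q^t)=0$ by (F1). So there are an exact sequence of lattices
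\begin{equation}\label{Wseq}
0\to M^t\to W\xrightarrow{\ \Theta_0\ }Y^*\to0
\end{equation}
and a map $\alpha_0:W\to X_p\oplus D_p$ that induces the given map $M^t\to B_p$ on $M^t$ and induces $\bar\beta$ on $Y^*$.

\begin{prop}\label{representative}
The complex $\SC_X$ is isomorphic in the derived category to
\begin{equation}\label{model0}
Q^t\longrightarrow W\xrightarrow{\ (\Theta_0,\,\deg\circ\alpha_0)\ }Z^*\oplus D_p\longrightarrow Q^*\qquad\text{(degrees $0$ to $3$)},
\end{equation}
by an isomorphism that carries $r_1$ and $r_2$ to the natural maps.
\end{prop}

\begin{proof}
Let $\iota:X\to E(A^t)^0$ be the natural map to the local cochains. Define a complex $K$ by
\[ K^i:=X[0]^i\oplus E(A^t)^{i-1},\qquad d(x,e):=(0,\iota(x)-de). \]
Then $H^0(K)=\ker(X\to\cC(A^t))$ and $H^2(K)=H^1(E(A^t))$. We shall compare a torsion-free and a $p$-divisible representative of $K_p$.

\emph{The torsion-free representative.} A morphism $X_p[0]\to E(A^t)_p$ in the derived category is determined by its effect on $H^0$. So (\ref{small}) identifies $K_p$ with the complex $X_p\to V\to U$, whose second map is $-\pi$. Multiplying the last term by $-1$, we obtain
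\[ K_p\cong[\,X_p\to V\xrightarrow{\ \pi\ }U\,]\qquad\text{(degrees $0$ to $2$)}, \]
by an isomorphism that induces the identity on $H^0$ and $\lambda$ on $H^2$.

The right-hand complex embeds, with acyclic quotient, in the complex
\[ X_p\oplus D_p\to V\oplus D_p\to U, \]
whose first differential has as components the map in (\ref{Bseq}) and $\deg$. The maps $\alpha_0$ and $\beta$ define a morphism to this complex from
\[ K_1:=[\,Q^t\to W\xrightarrow{(\Theta_0,\,\deg\circ\alpha_0)}Z^*\oplus D_p\to U\,]\qquad\text{(degrees $-1$ to $2$)}. \]
Modulo the common subcomplex $D_p[-1]$, both complexes have cohomology $B_p$ in degree $0$, $U/M^*$ in degree $2$ and zero elsewhere, and the morphism induces the identity. Hence $K_p\cong K_1$.

\emph{The divisible representative.} Let $I$ be the degree zero term of the sum of the local complexes for $A^t$ at the non-archimedean places. It is divisible and contains $X_f$. In the definition of $K$, replace $X_f[0]$ by $[I\to I/X_f]$, mapped to the local complexes by the identity and the differential. The resulting complex $K_2$ is quasi-isomorphic to $K$ and has $p$-divisible terms.

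The Tate module of $X_\infty$ is $\Lambda_p$. The Tate module of $[I\to I/X_f]$ represents $X_f^\wedge[-1]$, and its map to local cohomology is the Kummer map. Therefore
\[ \SC_X\cong\varprojlim_nK_2[p^n]. \]

For $c\in H^2(\SC_X)$, let $c_n$ be its image in $H^2(K_p)$ through $K_2[p^n]$. We claim that
\begin{equation}\label{r2}
p^{-n}r_2(c)\equiv\lambda(c_n)\pmod{M^*}.
\end{equation}
The proof of Lemma \ref{duality} shows this up to a sign independent of $c$ and $n$. For local classes it holds by (\ref{sign}). If $A(F)$ is infinite, then $r_2$ is non-zero on some local class at a $p$-adic place, so the sign is $+$. If $A(F)$ is finite, both sides vanish.

\emph{The comparison.} For any complex $\mathcal K$, define a complex $\mathcal K\langle n\rangle$ by
\[ \mathcal K\langle n\rangle^i:=\mathcal K^i\oplus\mathcal K^{i-1},\qquad d(y,x):=(dy,p^ny-dx). \]
These complexes form an inverse system under $(y,x)\mapsto(py,x)$. The construction preserves quasi-isomorphisms, and it turns $\mathcal K\to\mathcal K_p$ into a quasi-isomorphism.

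Since $K_2$ is $p$-divisible, $y\mapsto(y,0)$ is a quasi-isomorphism $K_2[p^n]\to K_2\langle n\rangle$. Since $K_1$ is torsion-free, the map $(y,x)\mapsto(-1)^ix$ in degree $i$ is a quasi-isomorphism from $K_1\langle n\rangle$ to $K_1/p^n$, with degrees raised by one and differentials unchanged. Both maps are compatible as $n$ varies. Moreover $U/p^n=Q^*/p^n$. Passing to derived inverse limits therefore identifies $\SC_X$ with (\ref{model0}).

It remains to follow $r_1$ and $r_2$. Let $x\in H^0(K)$ and write $x=p^nx'$ in $K_2$. The Kummer class of $x$ is represented by $(dx',0)$, which is cohomologous to $(0,-x)$. It thus corresponds to $x$ in degree one of (\ref{model0}). So $r_1$ is the natural map.

Now let $x=(f,m)\in Z^*\oplus D_p$ be a cocycle of (\ref{model0}), with class $c$. Then $f|_M$ lies in $U_0$, and $x$ comes from the cocycle $(p^{-n}f|_M,x)$ of $K_1\langle n\rangle$. Hence $\lambda(c_n)$ is the class of $p^{-n}f|_M$. By (\ref{r2}) we get $r_2(c)=f|_M$.
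\end{proof}

\subsection{Completion of the proof}

The complex $\SC_X$ is perfect, and all terms of (\ref{model0}) other than $W$ are projective. So the lattice $W$ is cohomologically trivial, and hence projective.

The dual of (\ref{Wseq}) is thus a surjection onto $(M^t)^*$ from a projective module, and its kernel $Y$ has no non-zero projective summand. It is therefore a projective cover. By uniqueness of projective covers, we may identify $W$ with $Z^t$ compatibly with the inclusions of $M^t$.

Then $\Theta_0$ is an isomorphism $Y^t\to Y^*$, and so defines a perfect invariant form $\theta_0$. Also $\alpha_0$ is an admissible choice of $\alpha$, for which $\bar\alpha=\bar\beta\circ\Theta_0$. Proposition \ref{trace} says precisely that $\theta_0$ satisfies (\ref{MTform2}). Thus $\theta_0$ is a Mazur-Tate form.

Let $\theta$ be any Mazur-Tate form. By (F2), $\theta-\theta_0$ is a norm. So $\Theta_0^{-1}\Theta=1+\nu$, where $\nu\in\End_R(Y^t)$ factors through a projective module. The idempotent $\lim_n\nu^{n!}$ has the same property, so its image is a projective summand of $Y^t$ and must vanish. Hence $\nu$ is topologically nilpotent and $1+\nu$ is invertible. This proves (i).

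Since $\nu$ factors through a projective module, it lifts to $\tilde\nu:Y^t\to Z^t$. Regard $\tilde\nu$ as an endomorphism of $Z^t$. Then $1+\tilde\nu$ is an automorphism of $Z^t$ that fixes $M^t$ and satisfies $\Theta_0\circ(1+\tilde\nu)=\Theta$. For any choice of $\alpha$, the maps $\deg\circ\alpha$ and $\deg\circ\alpha_0\circ(1+\tilde\nu)$ agree on $M^t$. Their difference therefore factors through $\Theta$ and a map $Y^*\to D_p$, which extends to $Z^*$ by (F1). It can thus be absorbed by a unipotent automorphism of $Z^*\oplus D_p$. This identifies (\ref{model}) with (\ref{model0}), compatibly with $r_1$ and $r_2$.

The odd part of (\ref{model}) is $Z^t\oplus Q^*$ and its even part is $Q^t\oplus Z^*\oplus D_p$. The isomorphism between them that defines the Euler characteristic differs from $\Phi^j$ only by unipotent automorphisms. Hence $\chi_{G,p}(\SC_X,h^j)=\delta_{G,p}(\Reg_{X,j})$, which proves (ii).

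Claim (iii) follows from (ii) and (\ref{bsd}), since the kernel of $\delta_{G,p}$ is $\Nrd(R^\times)$. \qed

\section{Computation of the regulator}\label{computation}

\subsection{The fundamental class}

A Mazur-Tate form gives an exact sequence
\[ 0\to M^t\to Z^t\xrightarrow{\ \Theta\ }Z^*\to M^*\to0. \]
We identify $Y^t$ with $Y^*$ by $\Theta$, and write $\partial^*$ for the connecting homomorphism of $0\to Y^*\to Z^*\to M^*\to0$. Let $m:M^t\to M^*\otimes(C_{F,S})_p$ be the map induced by $\langle\,,\rangle^{\MT}$.

\begin{prop}\label{fundamental}
For every subgroup $H$ of $G$ and every integer $i$, the composite
\[ \hat H^{i-2}(H,M^*)\xrightarrow{\ \partial^t\partial^*\ }\hat H^i(H,M^t)\xrightarrow{\ m_*\ }\hat H^i(H,M^*\otimes(C_{F,S})_p) \]
is cup product with $-u_{F/F^H}$. In particular $m_*$ is bijective.
\end{prop}

\begin{proof}
The first map is bijective, and is cup product with the restriction of the class $\epsilon:=\partial^t\partial^*({\rm id}_M)\in H^2(G,M^t\otimes M)$. By the Tate-Nakayama theorem, $m_*\epsilon=t_0\cup u_{F/k}$ for some $t_0\in\End_R(M)$. For every $t\in\End_R(M)$ we then have
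\[ \inv^{\MT}(\partial^t\partial^*t)\equiv\tr(tt_0)/|G|. \]

By (F1) we can extend $t$ to $Z$. Let $y$ be the induced endomorphism of $Y$. Then $\partial^*t=-\partial y$ by (\ref{cocycle}). So (\ref{MTform}) and (\ref{traces}) give
\[ \inv^{\MT}(\partial^t\partial^*t)\equiv\tr(y)/|G|\equiv-\tr(t)/|G|. \]
By (F2), $t_0+1$ is a norm. This proves the first claim, and the second follows from the Tate-Nakayama theorem.
\end{proof}

The next consequence identifies the pairings of Remark \ref{classical} with inverses of Bockstein pairings. Under additional hypotheses this is the comparison theorem \cite[Thm. 10.3]{rbsd}; see also \cite{cs,ms}.

\begin{cor}\label{bockstein}
Let $H\le G$, $z^t\in Z^t$ and $z\in Z$. Suppose that $x:=\Tr_Hz^t$ lies in $M^t$ and that $P:=\Tr_Hz$ lies in $M$. Then every Mazur-Tate form satisfies
\[ \langle x,P\rangle^{\MT}_{F/F^H}=\prod_{h\in H}h^{-\theta(z^t,hz)}\qquad\text{in }(H^{\rm ab})_p. \]
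\end{cor}

\begin{proof}
The element $\Theta(z^t)$ defines a class in $\hat H^{-1}(H,Y^*)$. Write this class as $\partial^*\xi$. Then $\partial^t\partial^*\xi$ is the class of $x$.

The $H$-homomorphism $Z^*\to\Zp[H]$, $f\mapsto\sum_hf(hz)h$, lifts the map $M^*\to\Zp$ given by evaluation at $P$. So evaluation at $P$ sends $\xi$ to $\prod_hh^{\theta(z^t,hz)}$ in $\hat H^{-2}(H,\Zp)=(H^{\rm ab})_p$. Now apply Proposition \ref{fundamental} with $i=0$, and recall that the reciprocity map is inverse to cup product with $u_{F/F^H}$.
\end{proof}

\begin{remark}
Torsors cannot be avoided for non-cyclic groups, even in rank one. Suppose that case (II) applies, that $A(F)_p\cong A^t(F)_p\cong\Zp$ and that $\Sha_p(A_F)=0$. Then we may take $M=M^t=\Zp$, and $\partial^t\partial^*$ is an isomorphism $G^{\rm ab}\cong\Zp/|G|$. So $G$ must be cyclic.
\end{remark}

\subsection{Permutation modules}

For the rest of the article we assume that case (II) of \S\ref{statement} applies, that $\Sha_p(A_F)=0$, and that $A(F)$ and $A^t(F)$ have no $p$-torsion. We may then take $D=Q=Q^t=0$, $M=A(F)_p$ and $M^t=A^t(F)_p$. We suppress $j$ from the notation for heights and leading terms.

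\begin{cor}\label{permutation}
Suppose that
\[ A^t(F)_p=\bigoplus_iR\,P_i^t,\qquad A(F)_p=\bigoplus_lR\,P_l, \]
where $P_i^t$ and $P_l$ have stabilisers $H_i^t$ and $H_l$ and generate copies of $\Zp[G/H_i^t]$ and $\Zp[G/H_l]$. For each $\gamma$ in a set of representatives of $H_i^t\backslash G/H_l$, put $H(i,l,\gamma):=H_i^t\cap\gamma H_l\gamma^{-1}$. Let $\tau_{i,l,\gamma}\in H(i,l,\gamma)$ represent the height $\langle P_i^t,\gamma P_l\rangle^{\MT}_{F/F^{H(i,l,\gamma)}}$. Then $\Reg_{X,j}$ is the reduced norm of the square matrix with $(i,l)$-entry
\[
\frac1{|H_i^t|\,|H_l|}\sum_{g\in G}\langle P_i^t,gP_l\rangle^{\NT}g\ +\sum_{\gamma\in H_i^t\backslash G/H_l}(1-\tau_{i,l,\gamma})\,\gamma.
\]
\end{cor}

\begin{proof}
The ring $R$ is local. So we may take $Z^t$ and $Z$ to be free, with bases $b_i^t$ and $b_l$ such that $P_i^t=\Tr_{H_i^t}b_i^t$ and $P_l=\Tr_{H_l}b_l$. We split (\ref{hulls}) over $\Cp$ by $b_i^t\mapsto P_i^t/|H_i^t|$ and $b_l\mapsto P_l/|H_l|$. Take the matrix of $\Phi^j$ with respect to the $b_i^t$ and the basis of $Z^*$ dual to the $b_l$. Its $(i,l)$-entry is the first sum in the statement plus
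\[ \Theta_{il}:=\sum_{g\in G}\theta(b_i^t,gb_l)\,g. \]

Invariant forms $\theta$ on $Y^t\times Y$ correspond in this way to the matrices over $R$ with $\Tr_{H_i^t}\Theta_{il}=0=\Theta_{il}\Tr_{H_l}$. The second sums in the statement satisfy these equations. We must show that they define a Mazur-Tate form.

Given $(i,l,\gamma)$, put $H:=H(i,l,\gamma)$. Let $a$ and $c$ run over sets of representatives, containing $1$, of $H\backslash H_i^t$ and $H\backslash\gamma H_l\gamma^{-1}$. Put $z^t:=\sum_aab_i^t$ and $z:=\sum_cc\gamma b_l$, so that $\Tr_Hz^t=P_i^t$ and $\Tr_Hz=\gamma P_l$. The expressions $\prod_{h\in H}h^{-\theta(z^t,hz)}$ define a homomorphism
\[ \rho:\bigl((Y^t\otimes Y)^*\bigr)^G\to\prod_{i,l,\gamma}H(i,l,\gamma)^{\rm ab}. \]
Every element of $H_i^t\gamma H_l$ is uniquely of the form $a^{-1}hc\gamma$ with $h\in H$. Hence, for arbitrary elements $\sigma_{i,l,\gamma}\in H(i,l,\gamma)$, the map $\rho$ sends the form with entries $\sum_\gamma(1-\sigma_{i,l,\gamma})\gamma$ to the family $(\sigma_{i,l,\gamma})$. In particular $\rho$ is surjective.

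By Corollary \ref{bockstein}, $\rho$ takes the value $(\tau_{i,l,\gamma})$ on every Mazur-Tate form. These forms make up a coset of the group of norms, so $\rho$ vanishes on norms. On the other hand, dimension shifting, Mackey's formula and Shapiro's lemma give
\[ \hat H^0(G,(Y^t\otimes Y)^*)\cong\hat H^{-2}(G,(M^t\otimes M)^*)\cong\prod_{i,l,\gamma}H(i,l,\gamma)^{\rm ab}. \]
Comparing orders, the kernel of $\rho$ consists exactly of the norms. So every form that $\rho$ sends to $(\tau_{i,l,\gamma})$ is a Mazur-Tate form.
\end{proof}

\begin{remark}
If $G$ is cyclic and $\Sha_p(A_L)=0$ for all intermediate fields $L$, the decompositions in Corollary \ref{permutation} exist by a theorem of Yakovlev \cite[Prop. 2.2]{bm1}. The corollary then computes the same Euler characteristic as \cite[\S3]{bm3}, without the hypothesis on $H^1(\Gal(k(A[n])/k),A[n])$. In comparing the two formulas, the sign in the regulator of \cite{bm3} should be attached to the individual Mazur-Tate entries, as it is in Proposition 3.2 of that article.
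\end{remark}

\subsection{The Cassels-Tate pairing}

We end with a case in which all the pairings $\langle\,,\rangle^{\MT}_{F/F^H}$ are trivial, although the Mordell-Weil group is not projective.

Let $A$ be an elliptic curve, let $G=\langle\sigma\rangle$ have order $p$, and suppose that $A(k)_p=0$. Then $A(F)_p$ is free over the discrete valuation ring $R/(\Tr_G)$. Let $P_1,\dots,P_r$ be a basis, and let $\xi_i\in H^1(G,A(F)_p)$ be the class of the cocycle that sends $\sigma$ to $P_i$.

The local points are cohomologically trivial at $p$, and $\Sha_p(A_F)=0$. So inflation identifies $H^1(G,A(F)_p)$ with $\Sha_p(A_k)$, and the $\xi_i$ form an $\mathbb F_p$-basis of this group. Choose integers $c_{il}$ such that the Cassels-Tate pairing of $\xi_i$ and $\xi_l$ is $c_{il}/p$. This pairing is alternating and non-degenerate, so $r$ is even and $\Delta:=\det(c_{il})$ is prime to $p$. For $\psi\ne\mathbf 1$ put
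\[ h_\psi:=\det\Bigl(\sum_{g\in G}\langle P_i,gP_l\rangle^{\NT}\psi(g)\Bigr)_{i,l}. \]

\begin{cor}\label{cassels}
In this situation the $p$-component of the refined BSD conjecture holds if and only if, for every $j$,
\[
\frac{\cL^*_{\mathbf 1}}{p^r\Delta}\,e_{\mathbf 1}+\sum_{\psi\ne\mathbf 1}\frac{(2-\psi(\sigma)-\psi(\sigma)^{-1})^r\,\cL^*_\psi}{h_\psi}\,e_\psi\ \in\ \Zp[G]^\times.
\]
\end{cor}

\begin{proof}
Take $Z^t=Z$ free on $b_1,\dots,b_r$, with $P_i=(\sigma-1)b_i$. Then $G$ acts trivially on $Y^t=Y$, and the matrix of $\Theta$ has entries $\theta(b_i,b_l)\Tr_G$. Write $\bar b_i$ for the image of $b_i$ in $Y$. Since $\partial\bar b_l=\xi_l$, formula (\ref{MTform2}) gives
\[ \theta(b_i,b_l)/p\equiv\mu(\bar\alpha(\bar b_i)\cup\xi_l)\pmod{\Zp}. \]

The element $\bar\alpha(\bar b_i)$ of $\cC(A^t)_p^G$ is represented by a semi-local point $x$ with $(\sigma-1)x=P_i$. Up to sign, it is thus a lift of $\xi_i$ to compactly supported cohomology over $\cO_{k,S}$. The connecting morphism of (\ref{Jseq}), followed by evaluation, is the pull-back along $N\to A$ of the morphism $A^t\otimes^{\mathbb L}A\to\Gm[1]$ defined by the Poincar\'e biextension. Hence, up to a sign independent of $i$ and $l$, the right-hand side above is the value on $(\xi_i,\xi_l)$ of the pairing induced by
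\[ H^1_c(\cO_{k,S},A^t)\times H^1(\cO_{k,S},A)\to H^3_c(\cO_{k,S},\Gm)=\QQ/\ZZ. \]
This is the Cassels-Tate pairing, by \cite[Ch. II, \S5]{milne} and \cite[\S6]{hs}.

We may therefore take $\theta(b_i,b_l)=\pm c_{il}$, with a common sign. As $r$ is even, the component of $\Reg_{X,j}$ at the trivial character is $p^r\Delta$. At $\psi\ne\mathbf 1$ the matrix of $\Theta$ vanishes and $b_i$ corresponds to $(\sigma-1)^{-1}P_i$. So the $\psi$-component is
\[ h_\psi\cdot(\psi(\sigma)-1)^{-r}(\psi(\sigma)^{-1}-1)^{-r}. \]
The claim now follows from Theorem \ref{main}(iii).
\end{proof}

\end{document}
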